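\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\iR}{\mathbb{R}}
\newcommand{\iN}{\mathbb{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}
\begin{center}
{\bf\Large The global attractor property for time-fractional and other reaction-subdiffusion systems with long memory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.7em}

\begin{abstract}
We prove the analogue of the global attractor conjecture of chemical kinetics for reaction-subdiffusion systems with a non-integrable memory kernel, in particular for time-fractional systems of any order $\alpha\in(0,1)$. For every complex balanced mass action network we construct global renormalized solutions. We show that all of them converge to the positive equilibrium, provided that each species can be produced from the initial state. Boundary equilibria are allowed, the space dimension and the order of the reactions are arbitrary, and each species has its own measurable diffusion matrix. For square integrable data in the time-fractional case we obtain the exact rate $t^{-\alpha}$ and the asymptotic profile. The proof rests on an entropy inequality in which the memory of the initial datum penalizes the boundary equilibria.
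\end{abstract}

\section{Introduction and main results}
This paper is concerned with the large time behaviour of nonnegative solutions $u=(u_1,\ldots,u_N)$ of the system
\begin{equation}\label{sys}
\partial_t\big(k\ast[u_i-u_{0,i}]\big)-\dv\big(A_i(x)\nabla u_i\big)=f_i(u),\quad t>0,\;x\in\Omega,\;i=1,\ldots,N,
\end{equation}
with no-flux boundary conditions. Here $\Omega\subset\iR^d$ is a bounded Lipschitz domain, normalized to have measure one. The matrices $A_i\in L_\infty(\Omega;\iR^{d\times d})$ are uniformly elliptic, and $\ast$ is the convolution in time. The datum $u_0$ is nonnegative and has {\em finite entropy}, that is, $u_{0,i}\log u_{0,i}\in L_1(\Omega)$. We write $\bar v=\int_\Omega v\,dx$ and $|v|_p=|v|_{L_p(\Omega)}$. Two conditions are imposed on the kernel.
\begin{itemize}
\item[($\mathcal{PC}$)] The kernel $k$ is locally integrable on $\iR_+=[0,\infty)$, nonnegative and nonincreasing, and the equation $k\ast l=1$ has a solution $l\in L_{1,loc}(\iR_+)$.
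\item[($\mathcal{L}$)] The memory is fading but long: $k(t)\to0$ as $t\to\infty$, and $k\notin L_1(\iR_+)$.
\end{itemize}
The main example is $k(t)=t^{-\alpha}/\Gamma(1-\alpha)$ with $\alpha\in(0,1)$, for which the first term in (\ref{sys}) is the Caputo derivative of order $\alpha$. Finite sums of such kernels are admissible too, as is the distributed order kernel $k(t)=\int_0^1t^{-\alpha}/\Gamma(1-\alpha)\,d\alpha$.

\smallbreak
{\bf Applications.} Systems of the form (\ref{sys}) model {\em subdiffusion-limited} reactions, in which the trapping that slows down the transport also slows down the encounters of the reactants \cite{SWT}, \cite{YAL}. Other microscopic mechanisms lead to other equations, see the survey \cite{AQS}.

\smallbreak
{\bf The global attractor conjecture.} A reaction network is a finite set of reactions $y\to y'$ between {\em complexes} $y,y'\in\iN_0^N$, with rate constants $\kappa_{yy'}>0$. The law of mass action gives
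\begin{equation}\label{ma}
f(c)=\sum_{y\to y'}\kappa_{yy'}\,c^y\,(y'-y),\quad c^y=\prod_ic_i^{y_i},\quad c\in\iR_+^N.
\end{equation}
Let $S$ be the span of the vectors $y'-y$. The network is {\em complex balanced} if there is a vector $c^*>0$ such that
\begin{equation}\label{cb}
\sum_{y':\,y\to y'}\kappa_{yy'}(c^*)^y=\sum_{y':\,y'\to y}\kappa_{y'y}(c^*)^{y'}\quad\mbox{for every complex }y.
\end{equation}
Inequalities, products, quotients, roots and logarithms of vectors are always taken componentwise. Condition (\ref{cb}) covers all networks with detailed balance and all weakly reversible networks of deficiency zero. By Horn and Jackson \cite{HJ}, each class $c+S$ that contains a positive vector then contains exactly one positive equilibrium $e$. The class may also contain {\em boundary equilibria}, at which some species vanish. The global attractor conjecture \cite{Horn} asserts that all positive solutions of $\dot c=f(c)$ in the class nevertheless converge to $e$.

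\smallbreak
{\bf Known results without memory.} Important cases of the conjecture were settled in \cite{And} and \cite{CNP}, and a general argument was proposed in \cite{Cra}. The recent preprints \cite{OA1}, \cite{OA2} establish persistence and permanence of weakly reversible systems, which implies the conjecture. All of these works concern ordinary differential equations, and we do not use them.

With diffusion there are further difficulties. Invariant regions of the kinetics are in general destroyed by unequal diffusivities, and no bound on $f(u)$ is available for general networks. Fischer \cite{F1} constructed global {\em renormalized} solutions. Their convergence to $e$ in the absence of boundary equilibria was proved by Fellner and Tang \cite{FT}, building on \cite{MHM} and \cite{DFT}. At a boundary equilibrium the entropy production vanishes, so the functional inequality behind these results fails. For this case \cite{FT} gives a conditional theorem and raises the global attractor conjecture for reaction-diffusion systems.

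\smallbreak
{\bf Known results with memory.} Global existence has been proved for time-fractional systems of special structure, see \cite{GW}, \cite{FY} and \cite{DAK}. Viana, Wolejko and Zacher \cite{VWZ} derived duality and entropy estimates for a system of four species, assuming a sufficiently smooth nonnegative solution. Entropy solutions of scalar equations are studied in \cite{SW}, and the entropy method is applied to linear Fokker-Planck equations with memory in \cite{KZ}. For general complex balanced networks, to our knowledge, both the global existence of solutions to (\ref{sys}) and their convergence were open.

\smallbreak
{\bf Main results.} We settle both questions. The only additional assumption on the datum is that every species can be produced from those initially present.
\begin{itemize}
\item[($\mathcal{P}$)] Let $\mathcal I\subset\{1,\ldots,N\}$ contain all $i$ with $\bar u_{0,i}>0$, and suppose that $\operatorname{supp}y\subset\mathcal I$ implies $\operatorname{supp}y'\subset\mathcal I$ for each reaction $y\to y'$. Then $\mathcal I=\{1,\ldots,N\}$.
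\end{itemize}
This holds if $\bar u_0>0$, and it is necessary for our conclusion (Remark \ref{remP}). Under ($\mathcal P$) one reaches a positive vector from $\bar u_0$ by successively adding small multiples of vectors $y'-y$. Hence $\bar u_0+S$ has a positive equilibrium $e$.

We show that (\ref{sys}) has a global renormalized solution (Theorem \ref{thmex}), and that {\em every} renormalized solution satisfies
\begin{equation}\label{introrate}
|u(t)-e|_1^2\le\frac Ct\int_0^tk(s)\,ds\quad\mbox{for a.a.\ }t>0,
\end{equation}
see Theorem \ref{thmgac}. The right-hand side tends to zero by ($\mathcal L$). Bounded weak solutions are renormalized solutions, so they are covered as well.

For $u_0\in L_2$ and a class of kernels that includes all the examples above, Theorem \ref{thmprof} gives the exact asymptotics
\[
u(t)=e+k(t)\,w+o(k(t))\quad\mbox{in }L_1(\Omega)\mbox{ as }t\to\infty.
\]
The profile $w$ solves the linearized stationary problem with right-hand side $u_0-e$. In the time-fractional case the rate is thus exactly $t^{-\alpha}$, unless $u_0=e$.

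\smallbreak
{\bf The role of the memory.} Let $E(t)$ be the entropy of $u(t)$ relative to $e$, let $E_0$ be that of $u_0$, and let $D(t)$ be the usual entropy production. The convexity inequality of \cite[Corollary 6.1]{KSVZ} formally yields $\partial_t(k\ast E)+D\le kE_0$, which does not exclude boundary equilibria. We keep the remainder that is dropped in this inequality and prove
\begin{equation}\label{introent}
\partial_t(k\ast E)+D\le k\,(E_0-R),
\end{equation}
where $R(t)$ is the entropy of $u_0$ {\em relative to $u(t)$}. At $e$ we have $R=E_0$, whereas $R=\infty$ at every boundary equilibrium. So the factor $E_0-R$ is at most a small positive number whenever $D$ is small. Condition ($\mathcal L$) allows us to turn this into convergence. The mechanism works even for some reaction terms that produce no entropy and whose classical dynamics is periodic, see Theorem \ref{thmgen} and Example \ref{exper}.

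We make no claim for integrable kernels or for $\alpha=1$, nor about uniqueness or boundedness of renormalized solutions. The constant in (\ref{introrate}) comes from a compactness argument and is not explicit.

\medbreak
\noindent Section 2 collects facts on kernels and entropies. Renormalized solutions are constructed in Section 3, and (\ref{introent}) is proved in Section 4. Section 5 contains the convergence theorems, and Section 6 identifies the profile.

\section{Kernels and entropies}
We assume ($\mathcal{PC}$) and ($\mathcal L$) throughout. Unless we speak of a network, $f$ need only satisfy the following condition.
\begin{itemize}
\item[($\mathcal F$)] There are $m\ge1$ and $c^*>0$ such that $|f(a)-f(b)|\le C(1+|a|+|b|)^{m-1}|a-b|$ on $\iR^N_+$, and $f(c)\cdot\log(c/c^*)\le0$ for all $c>0$.
\end{itemize}
In this generality $S$ is any fixed subspace containing the range of $f$. We write $\Omega_T=(0,T)\times\Omega$, $H^1=H^1(\Omega)$ and $X=H^1\cap L_\infty(\Omega)$. We fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Limits as $t\to\infty$ are taken outside a null set.

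\subsection{The relaxation function}
For $\mu\ge0$ define $s_\mu$ and $r_\mu$ by $s_\mu+\mu\,l\ast s_\mu=1$ and $r_\mu+\mu\,l\ast r_\mu=l$. Both functions are nonnegative, since $l=r_0$ is completely positive \cite{CN}. Moreover (see \cite{VZ})
\[
s_\mu=k\ast r_\mu=1-\mu\,(1\ast r_\mu),\qquad s_\mu\le\frac1{1+\mu\,(1\ast l)}.
\]
Since $t=(1\ast k\ast l)(t)\le(1\ast k)(t)\,(1\ast l)(t)$, it follows that
\begin{equation}\label{sbound}
s_\mu(t)\le\frac{(1\ast k)(t)}{\mu t},\quad t,\mu>0.
\end{equation}
Thus $s_\mu(t)\to0$ as $t\to\infty$, and $h_\mu:=\mu r_\mu$ is a probability density with tail $s_\mu$. By (\ref{sbound}), the $h_\mu$ form an approximate identity as $\mu\to\infty$.

Scalar functions on $\iR_+$ are extended by zero unless stated otherwise. For $z,g\in L_{1,loc}(\iR_+)$ we have the implication
\begin{equation}\label{comp}
\partial_t(k\ast z)+\mu z\le g\;\mbox{ in }\mathcal D'(\iR)\quad\Longrightarrow\quad z\le r_\mu\ast g\;\mbox{ a.e.}
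\end{equation}
Indeed, convolve with $r_\mu\ge0$ and use $\partial_t(s_\mu\ast z)+\mu r_\mu\ast z=z$.

The length of the memory enters through the next lemma.
\begin{lemma}\label{lemren}
For every $T>0$, $\big(l\ast(k\ind_{(0,T)})\big)(t)\to0$ as $t\to\infty$.
\end{lemma}
{\em Proof.} Iterating $l=r_1+r_1\ast l$ shows that $l=\sum_{j\ge1}r_1^{\ast j}$ is the renewal density of the probability density $r_1$. The mean of $r_1$ is $\int_0^\infty s_1=\int_0^\infty k=\infty$. Blackwell's renewal theorem \cite[Section XI.1]{Fel} therefore gives $\int_t^{t+1}l\to0$.

Put $p=l\ast(k\ind_{(0,T)})$. Then $0\le p\le1$ and $\int_t^{t+1}p\to0$. Hence $p(t-\cdot)\to0$ locally in measure, and $(r_1\ast p)(t)\to0$ by dominated convergence. Finally $p=r_1\ast(k\ind_{(0,T)})+r_1\ast p\le s_1+r_1\ast p$. \hfill$\square$

\subsection{The fundamental identity}
Take $k$ right-continuous, and let $\nu$ be the measure on $(0,\infty)$ with $\nu((t,\infty))=k(t)$. Then $\int\min\{s,1\}\,\nu(ds)<\infty$. If $v$ is a Lipschitz function of $t$ that equals $v_0$ on a left halfline, Fubini's theorem gives
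\begin{equation}\label{march}
\partial_t\big(k\ast[v-v_0]\big)(t)=\int_0^\infty\big(v(t)-v(t-s)\big)\,\nu(ds).
\end{equation}
For $\xi\in C^2(\iR_+^N)$, with gradient $\xi'$ and Hessian $\xi''$, put
\begin{equation}\label{taylor}
B_\xi(a,b)=\xi(a)-\xi(b)-\xi'(b)\cdot(a-b)=\int_0^1(1-\tau)\,\xi''\big(b+\tau(a-b)\big)(a-b)\cdot(a-b)\,d\tau
\end{equation}
and $\Gamma_\xi[v](t)=\int_0^\infty B_\xi(v(t-s),v(t))\,\nu(ds)$. Applying (\ref{march}) to $v$ and to $\xi(v)$ we get
\begin{equation}\label{fi}
\xi'(v)\cdot\partial_t\big(k\ast[v-v_0]\big)=\partial_t\big(k\ast[\xi(v)-\xi(v_0)]\big)+\Gamma_\xi[v].
\end{equation}
This is the vector form of the fundamental identity in \cite{Za}. For a bounded kernel the measure $\nu$ is finite, and then (\ref{march}) and (\ref{fi}) hold a.e.\ without any regularity in time.

\subsection{The entropy}
For $a,b\ge0$ let $\phi(a,b)=a\log(a/b)-a+b$, with $\phi(0,b)=b$, and $\phi(a,0)=\infty$ if $a>0$. This function is lower semicontinuous, and $\phi(a,b)\ge(\sqrt a-\sqrt b)^2$. For $a,b\in\iR^N_+$ set
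\begin{equation}\label{Hint}
H(a|b)=\sum_i\phi(a_i,b_i)=\int_0^1(1-\tau)\sum_i\frac{(a_i-b_i)^2}{b_i+\tau(a_i-b_i)}\,d\tau,\qquad J(a,b)=H(a+1|b+1),
\end{equation}
where $0/0=0$. Note that $J(a,b)\le H(a|b)$ and $J(a,b)\le|a-b|^2$.

Let $\mathcal E=\{e>0:\log(e/c^*)\perp S\}$. Every class $c+S$ containing a positive vector meets $\mathcal E$ in exactly one point \cite{HJ}. The function $P(c)=-f(c)\cdot\log(c/e)$, $c>0$, is nonnegative and does not depend on $e\in\mathcal E$. We extend it by lower limits to a lower semicontinuous function $P:\iR^N_+\to[0,\infty]$.

Letting $c_i\to0$ in ($\mathcal F$) shows that $f_i(c)\ge0$ whenever $c_i=0$. Further, put $H_\delta(c)=H(c+\delta|e)$ for $0<\delta\le1/2$. Comparing $f(c)$ with $f(c+\delta)$ gives
\begin{equation}\label{reac}
f(c)\cdot H_\delta'(c)\le-P(c+\delta)+C\delta|\log\delta|\,(1+|c|)^m,\quad c\in\iR^N_+.
\end{equation}

For a complex balanced network, $\mathcal E$ is the set of positive equilibria, and each $e\in\mathcal E$ satisfies (\ref{cb}), see \cite{HJ}. Hence $\sum\kappa_{yy'}e^y\big((c/e)^{y'}-(c/e)^y\big)=0$, and for $c>0$
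\[
-f(c)\cdot\log(c/e)=\sum_{y\to y'}\kappa_{yy'}e^y\,\phi\big((c/e)^y,(c/e)^{y'}\big),
\]
as in \cite{DFT}. So ($\mathcal F$) holds, and
\begin{equation}\label{Plow}
P(c)\ge\sum_{y\to y'}\kappa_{yy'}e^y\big((c/e)^{y/2}-(c/e)^{y'/2}\big)^2,\quad c\in\iR^N_+.
\end{equation}

\section{Renormalized solutions}
We always take $u$ Borel measurable and set $u(t)=u_0$ for $t\le0$. Let $\mathcal X$ be the class of all $\xi\in C^2(\iR^N_+)$ that are constant outside a bounded set. Define
\begin{align*}
I[u]&=\sum_i\frac{|\nabla u_i|^2}{1+u_i}+\int_0^\infty J\big(u(t-s),u(t)\big)\,\nu(ds),\\
F_\xi[u]&=\sum_i\partial_i\xi(u)A_i\nabla u_i,\qquad Q_\xi[u]=\sum_{i,j}\partial_{ij}\xi(u)\,A_i\nabla u_i\cdot\nabla u_j+\Gamma_\xi[u].
\end{align*}
By (\ref{taylor}) and (\ref{Hint}),
\begin{equation}\label{Qbound}
|Q_\xi[u]|\le C\,[\xi]\,I[u],\quad\mbox{where}\quad[\xi]=\sup_{c,\,i,\,j}\sqrt{(1+c_i)(1+c_j)}\,|\partial_{ij}\xi(c)|.
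\end{equation}

We call $u\ge0$ a {\em renormalized solution} of (\ref{sys}) if the following two conditions hold. First, for all $T>0$ and all $i$,
\[
u_i\log u_i\in L_1(\Omega_T),\quad\sqrt{1+u_i}\in L_2(0,T;H^1),\quad I[u]\in L_1(\Omega_T).
\]
Second, for all $\xi\in\mathcal X$ and $\eta\in X$,
\begin{equation}\label{ren}
\frac d{dt}\int_\Omega\eta\;k\ast[\xi(u)-\xi(u_0)]\,dx+\int_\Omega\big(F_\xi[u]\cdot\nabla\eta+\eta\,Q_\xi[u]\big)\,dx=\int_\Omega\eta\,\xi'(u)\cdot f(u)\,dx
\end{equation}
in $\mathcal D'(0,\infty)$. Formally, (\ref{ren}) results from testing (\ref{sys}) with $\eta\,\xi'(u)$ and using (\ref{fi}). The first integral is continuous in $t$ and vanishes for $t\le0$, and the others belong to $L_{1,loc}(\iR_+)$. So (\ref{ren}) holds in $\mathcal D'(\iR)$ if the latter are extended by zero.

\begin{theorem}\label{thmex}
Assume ($\mathcal{PC}$), ($\mathcal L$) and ($\mathcal F$). For every $u_0\ge0$ of finite entropy, (\ref{sys}) has a renormalized solution.
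\end{theorem}

We follow the strategy of Fischer \cite{F1}: pass to the limit in a truncated equation up to a small defect, and renormalize afterwards. The memory requires the following chain rule.

\begin{lemma}\label{lemchain}
Let $v:(-\infty,T)\times\Omega\to[0,M]^N$ satisfy $v(t)=v_0$ for $t\le0$ and $v_i\in L_2(0,T;H^1)$. Let $G_i\in L_2(\Omega_T;\iR^d)$, $p_i\in L_\infty(\Omega_T)$ and $\eps\ge0$ be such that
\begin{equation}\label{defect}
\Big|\int_{\Omega_T}\big(-\partial_t\psi\;k\ast[v_i-v_{0,i}]+G_i\cdot\nabla\psi-p_i\psi\big)\Big|\le\eps\sup|\psi|
\end{equation}
for all $i$ and all $\psi\in C_c^\infty((0,T);X)$. Then $\omega(s):=\int_{\Omega_T}|v(t)-v(t-s)|^2$ is $\nu$-integrable. Moreover, for $\xi\in C^2(\iR^N_+)$, $\zeta\in C_c^\infty(0,T)$ and $\eta\in X$,
\begin{align}
\Big|\int_{\Omega_T}\Big(-\dot\zeta\eta\;k\ast[\xi(v)-\xi(v_0)]+\zeta\eta\,\Gamma_\xi[v]&+\zeta\sum_iG_i\cdot\nabla\big(\eta\,\partial_i\xi(v)\big)-\zeta\eta\,\xi'(v)\cdot p\Big)\Big|\nonumber\\
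&\le N\eps\,\sup|\zeta\eta|\sup_{[0,M]^N}|\xi'|.\label{chain}
\end{align}
\end{lemma}
{\em Proof.} Let the superscript $\delta$ denote convolution in time with an even mollifier supported in $[-\delta,\delta]$, where $\operatorname{supp}\zeta+[-\delta,\delta]\subset(0,T)$. Insert $\psi=(\zeta\eta\,\partial_i\xi(v^\delta))^\delta$ in (\ref{defect}), move the outer mollifier to the other factors, and sum over $i$. The function $v^\delta$ is Lipschitz in time and equals $v_0$ for $t\le-\delta$, so (\ref{fi}) applies. We obtain (\ref{chain}) with $v^\delta,G_i^\delta,p^\delta$ in place of $v,G_i,p$.

As $\delta\to0$, the functions $v^\delta$ stay bounded, and $v^\delta,\nabla v^\delta,G_i^\delta,p^\delta$ converge in $L_2(\operatorname{supp}\zeta\times\Omega)$. Also $v^\delta\to v$ a.e. Hence all terms converge, except possibly the one containing $\Gamma_\xi$.

Take first $\xi(c)=|c|^2$, $\eta=1$, and $0\le\zeta\le1$ with $\int|\dot\zeta|\le2$. Then $B_\xi(a,b)=|a-b|^2$, and the other terms are bounded independently of $\delta$ and $\zeta$. Let $\delta\to0$ and then $\zeta\uparrow1$. By Fatou's lemma, $\omega$ is $\nu$-integrable.

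For general $\xi,\zeta,\eta$ and fixed $s$, the integral $\int_{\Omega_T}\zeta\eta\,B_\xi(v^\delta(t-s),v^\delta(t))$ converges to the same expression for $v$. By Jensen's inequality it is bounded in modulus by $C\omega(s)$. Dominated convergence with respect to $\nu$ completes the proof. \hfill$\square$

\begin{remark}{\em
Let $u_0$ be bounded, and let $u\ge0$ be a weak solution of (\ref{sys}) with components in $L_\infty(\Omega_T)\cap L_2(0,T;H^1)$ for all $T$. The lemma with $\eps=0$, $G_i=A_i\nabla u_i$ and $p=f(u)$ shows that $u$ is a renormalized solution.}
\end{remark}

\noindent{\em Proof of Theorem \ref{thmex}.} {\bf 1. Approximation.} For large $n$ put $u_0^n=\min\{u_0,n\}$ and $f^n(c)=\chi(|c|/\rho_n)f(c)$. Here $\rho_n\to\infty$ so slowly that $f^n$ has Lipschitz constant at most $n/2$. As in \cite{Za} we use the Yosida kernels $k_n=ns_n=h_n\ast k$. They converge to $k$ in $L_{1,loc}(\iR_+)$. Hence the associated finite measures $\nu_n(ds)=nh_n(s)\,ds$ converge vaguely to $\nu$ on $(0,\infty)$.

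For $g\in L_2(\Omega)^N$ consider the no-flux problem
\[
nv_i-\dv(A_i\nabla v_i)-f_i^n(v_+)=ng_i,\quad i=1,\ldots,N.
\]
Its operator is Lipschitz and strongly monotone on $(H^1)^N$. So there is a unique weak solution $v=\mathcal G(g)$, and $\mathcal G$ is Lipschitz from $L_2$ to $H^1$. If $g\ge0$, testing with the negative parts gives $v\ge0$, because $f_i^n(v_+)\ge0$ where $v_i<0$.

The map $u\mapsto\mathcal G(u_0^n+h_n\ast[u-u_0^n])$ therefore preserves the positive cone of $C([0,T];L_2(\Omega)^N)$. It is a contraction for the norm $\sup_t\exp(-\beta t)|u(t)|_2$ if $\beta$ is large. This yields $0\le u^n\in C(\iR_+;(H^1)^N)$, which we extend by $u_0^n$ to $t<0$. By (\ref{march}), $u^n$ solves (\ref{sys}) with the data $k_n,f^n,u_0^n$, weakly in $x$ for each $t>0$. By (\ref{fi}) it satisfies (\ref{ren}) with these data, pointwise in $t$. We write $I_n$ for $I$ with $\nu_n$ in place of $\nu$.

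{\bf 2. Uniform bounds.} Test with $H_\delta'(u^n)$ and integrate over $(0,T)$. The resulting term $Q_{H_\delta}$ is at least $C^{-1}I_n[u^n]$, with $C$ independent of $n$ and $\delta$. By (\ref{reac}), $f^n\cdot H_\delta'\le C_n\delta|\log\delta|$. Sending $\delta\to0$ we find
\[
\int_{\Omega_T}\big(k_n(T-t)\,H(u^n|e)+C^{-1}I_n[u^n]\big)\le(1\ast k_n)(T)\int_\Omega H(u^n_0|e).
\]
We have $1\ast k_n\le1\ast k$, and $k_n(T-t)\ge k_n(T)\ge k(T)(1-s_n(T))\to k(T)>0$. Hence, for large $n$,
\begin{equation}\label{apriori}
\int_{\Omega_T}\big(H(u^n|e)+I_n[u^n]\big)\le C_T.
\end{equation}

{\bf 3. Compactness.} Fix $\xi\in\mathcal X$ and $\eta\in X$. The functions $z_n=\int_\Omega\eta\,[\xi(u^n)-\xi(u_0^n)]$ are uniformly bounded. By (\ref{ren}), (\ref{Qbound}) and (\ref{apriori}), the functions $g_n=\partial_t(k_n\ast z_n)=n(z_n-h_n\ast z_n)$ are bounded in $L_1(0,T)$. The equation for $r_n$ gives $l\ast g_n=h_n\ast z_n$, so
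\[
z_n=l\ast g_n+g_n/n.
\]
Convolution with $l$ is compact on $L_1(0,T)$ by the Kolmogorov-Riesz criterion. Thus $(z_n)$ is precompact in $L_1(0,T)$, and hence in $L_2(0,T)$.

Let $\eta$ run through an orthonormal basis of $L_2(\Omega)$ contained in $X$. Since $\xi(u^n)$ is bounded in $L_2(0,T;H^1)$, Rellich's theorem shows that $(\xi(u^n))$ is precompact in $L_2(\Omega_T)$. For $\xi(c)=c_i\chi(|c|/M)$ and large $M$, (\ref{apriori}) gives $\int_{\Omega_T}|u_i^n-\xi(u^n)|\le C_T/\log M$. So along a subsequence $u^n\to u$ a.e.\ and in $L_1(\Omega_T)$, and $\sqrt{1+u^n}\rightharpoonup\sqrt{1+u}$ in $L_2(0,T;H^1)$, for all $T$.

The entropy bound and the gradient bound in (\ref{apriori}) pass to the limit. For the non-local part, put
\[
\omega_n(s)=\int_{\Omega_T}\min\big\{J(u^n(t-s),u^n(t)),M\big\},
\]
and define $\omega_\infty$ likewise with $u$. Translations are continuous in $L_1$, so $\omega_\infty$ is continuous and $\omega_n\to\omega_\infty$ locally uniformly. Vague convergence gives $\int\omega_\infty\,d\nu\le\liminf\int\omega_n\,d\nu_n\le C_T$. Letting $M\to\infty$ we obtain $I[u]\in L_1(\Omega_T)$.

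{\bf 4. A truncated equation with small defect.} Let $\xi\in\mathcal X$ and write $\Sigma(c)=\sum_ic_i$. Choose $M$ such that $\xi$ is constant on $\{\Sigma\ge M\}$, and choose $c^\sharp\in\iR^N_+$ with $\Sigma(c^\sharp)=M$. For small $\eps>0$ set
\[
\varphi(c)=c^\sharp+\chi\big(\eps\log(1+\Sigma(c))\big)\,(c-c^\sharp).
\]
This map is the identity near $\{\Sigma\le M\}$, and it maps $\{\Sigma\ge M\}$ into itself. Its components lie in $\mathcal X$ and satisfy $|\varphi_i''(c)|\le C\eps/(1+\Sigma(c))$. Hence $[\varphi_i]\le C\eps$, with $C$ independent of $\eps$.

Consider (\ref{ren}) for $u^n$ and $\varphi_i$, with $\eta=\psi(t)$, integrated in time. By (\ref{Qbound}) and (\ref{apriori}), the term containing $Q_{\varphi_i}$ is at most $C\eps\sup|\psi|$ in modulus. The other terms converge by Step 3. In particular the flux converges weakly in $L_2$, as it is a sum of products of boundedly convergent coefficients with $\nabla\sqrt{1+u_j^n}$. Thus (\ref{defect}) holds, with $C\eps$ in place of $\eps$, for
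\[
v=\varphi(u),\quad G_i=F_{\varphi_i}[u],\quad p_i=\varphi_i'(u)\cdot f(u).
\]

{\bf 5. Renormalization.} Apply Lemma \ref{lemchain}. We have $\xi\circ\varphi=\xi$ and $\xi'\circ\varphi=\xi'$. Where $\Sigma(u)<M$, we have $G_i=A_i\nabla u_i$ and $p=f(u)$. Elsewhere $\xi'(u)$ and $\xi''(u)$ vanish. So the integral in (\ref{chain}) is the weak form of (\ref{ren}), except that it contains $\Gamma_\xi[v]$ instead of $\Gamma_\xi[u]$. Since $\varphi'(b)$ is the identity whenever $\xi'(b)\ne0$,
\[
B_\xi(a,b)-B_\xi(\varphi(a),\varphi(b))=\sum_i\partial_i\xi(b)\,B_{\varphi_i}(a,b).
\]
Hence $|\Gamma_\xi[u]-\Gamma_\xi[v]|\le C\eps I[u]$. Therefore (\ref{ren}), tested with $\zeta$, holds up to an error $C\eps$, and $\eps$ is arbitrary. \hfill$\square$

\section{The entropy inequality}
Fix $e\in\mathcal E$. For $v:\Omega\to\iR^N_+$ define
\[
E(v)=\int_\Omega H(v|e),\quad R(v)=\int_\Omega H(u_0|v),\quad D(v)=\int_\Omega\Big(4\sum_iA_i\nabla\sqrt{v_i}\cdot\nabla\sqrt{v_i}+P(v)\Big),
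\]
with $D(v)=\infty$ unless $\sqrt v\in(H^1)^N$. Put $E_0=E(u_0)$, and observe that $R(e)=E_0$. Along a solution we write $E(t)=E(u(t))$ for $t>0$, and likewise for $R$ and $D$. We also set
\[
\Pi(t)=\int_\Omega\int_{(0,t)}H\big(u(t-s)|u(t)\big)\,\nu(ds)\,dx.
\]

\begin{theorem}\label{thment}
For every renormalized solution, $D$, $\Pi$ and $kR$ belong to $L_{1,loc}(\iR_+)$, and
\begin{equation}\label{ent}
\partial_t(k\ast E)+D+\Pi\le k\,(E_0-R)\quad\mbox{in }\mathcal D'(\iR).
\end{equation}
\end{theorem}
{\em Proof.} As in \cite{F2}, we insert a slowly truncated entropy in the renormalized equation. For large $M$ put
\[
\eps=1/\log\log M,\quad M_1=\exp\big((\log M)^2\big),\quad\delta=M_1^{-m-1}.
\]
Define $\Theta$ by $\Theta(0)=0$ and $\Theta'(h)=\chi(\eps\log\log(h+3))$. Then $\Theta'(h)=1$ if $h+3\le M$, and $\Theta'(h)=0$ if $h+3\ge M_1$. Moreover
\[
|\Theta''(h)|\le\frac{C\eps}{(h+3)\log(h+3)}.
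\]
We use (\ref{ren}) with $\eta=1$ and $\xi=\Theta\circ H_\delta\in\mathcal X$. The Hessian of $\xi$ is
\begin{equation}\label{hess}
\xi''(c)=\Theta'(H_\delta)\operatorname{diag}\Big(\frac1{c_i+\delta}\Big)+\Theta''(H_\delta)\,H_\delta'\otimes H_\delta'.
\end{equation}

Uniformly in $\delta$ we have $(1+|c|)\log(2+|c|)\le C(H_\delta(c)+3)$. Consequently
\[
(1+c_i)\,|\partial_iH_\delta(c)|^2\le C(H_\delta+3)\log(H_\delta+3)\quad\mbox{where }H_\delta+3\ge M.
\]
For $c_i>1$ this is immediate. For $c_i\le1$ the left-hand side is at most $C|\log\delta|^2\le C(\log M)^4\le CM$. As in (\ref{Qbound}), the second matrix in (\ref{hess}) therefore contributes at most $C\eps I[u]$ in modulus to $Q_\xi[u]$. The contribution $Q^M$ of the first matrix is nonnegative. Using (\ref{reac}) we get
\[
Q_\xi[u]-\xi'(u)\cdot f(u)\ge Q^M+\Theta'(H_\delta(u))P(u+\delta)-C\eps I[u]-C\delta|\log\delta|M_1^m.
\]

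Let $M\to\infty$. The last two terms tend to zero in $L_1(\Omega_T)$. By (\ref{taylor}), (\ref{Hint}) and Fatou's lemma, the pointwise lower limit of the sum of the first two terms is at least
\[
\sum_i\ind_{\{u_i>0\}}\frac{A_i\nabla u_i\cdot\nabla u_i}{u_i}+P(u)+\int_0^\infty H\big(u(t-s)|u(t)\big)\,\nu(ds).
\]
For a.a.\ $t$ the integral of this expression over $\Omega$ equals $D+\Pi+kR$. Here we use that $u(t-s)=u_0$ for $s\ge t$, and that integrability of the first sum bounds $\sqrt{u_i+\delta}$ in $H^1$ uniformly in $\delta$.

Finally $0\le\xi\le C(1+H(\cdot|e))$. Hence $\int_\Omega\xi(u)\to E$ in $L_1(0,T)$, and $\int_\Omega\xi(u_0)\to E_0$. Testing (\ref{ren}) with a nonnegative function in $C_c^\infty(\iR)$ and applying Fatou's lemma once more gives both assertions. \hfill$\square$

\begin{corollary}\label{corent}
Every renormalized solution satisfies, for a.a.\ $t>0$,
\begin{equation}\label{entint}
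E+l\ast(D+\Pi)\le l\ast\big(k\,(E_0-R)\big)\le E_0
\end{equation}
and $\bar u(t)\in\bar u_0+S$. Moreover, for $\xi\in\mathcal X$,
\begin{equation}\label{Qsplit}
\int_\Omega\big|Q_\xi[u]-k(t)B_\xi(u_0,u)\big|\,dx\le C_\xi\,(D+\Pi).
\end{equation}
\end{corollary}
{\em Proof.} Inequality (\ref{entint}) follows from (\ref{comp}) with $\mu=0$ and from $R\ge0$. The conservation laws are obtained by a device from \cite{F2}. Let $a\perp S$ and $\beta\in\mathbb Z$. The inequality $E\le E_0$, with $e$ replaced by $e\exp(\beta a)\in\mathcal E$, reads $E(t)-E_0\le\beta\,a\cdot(\bar u(t)-\bar u_0)$. Letting $\beta\to\pm\infty$ gives $a\cdot(\bar u(t)-\bar u_0)=0$. Finally, (\ref{Qsplit}) follows like (\ref{Qbound}), because $J\le H$. \hfill$\square$

\section{Convergence to the positive equilibrium}
From now on $\bar u_0+S$ is assumed to contain a positive vector, and $e$ is the point in which it meets $\mathcal E$.

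\subsection{A convergence criterion}
Put $G=D+\Pi+\ind_{(0,1)}\ast(D+\Pi)$. By (\ref{entint}), $l\ast G\le2E_0$.

\begin{lemma}\label{lemcrit}
Suppose that for each $\eps>0$ there are $\gamma,T_0>0$ such that, for a.a.\ $t\ge T_0$,
\begin{equation}\label{crit}
G(t)\le\gamma\quad\Longrightarrow\quad R(t)\ge E_0-\eps.
\end{equation}
Then $E(t)\to0$. The convergence is uniform over solutions with datum $u_0$ for which $\gamma$ and $T_0$ can be chosen uniformly.
\end{lemma}
{\em Proof.} For $T\ge T_0$ we have a.e.
\[
k\,(E_0-R)\le\eps k+E_0\,k\ind_{(0,T)}+\gamma^{-1}E_0\,k(T)\,G.
\]
Hence (\ref{entint}) gives
\[
E\le\eps+E_0\;l\ast(k\ind_{(0,T)})+2\gamma^{-1}E_0^2\,k(T).
\]
Choose $T$ so large that the last term is below $\eps$, and apply Lemma \ref{lemren}. \hfill$\square$

\begin{lemma}\label{lemlim}
Let $\eps>0$, and let $v_n\ge0$ satisfy $\bar v_n\in e+S$, $E(v_n)\le E_0$, $R(v_n)\le E_0-\eps$ and $D(v_n)\to0$. Then a subsequence converges a.e.\ and in $L_1$ to a constant $c\in(e+S)\cap\iR_+^N$. This constant satisfies $c\ne e$, $P(c)=0$, and $c_i>0$ whenever $\bar u_{0,i}>0$.
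\end{lemma}
{\em Proof.} The functions $\sqrt{v_n}$ are bounded in $L_2$, and their gradients tend to zero in $L_2$. The convergence thus follows from Poincar\'e's inequality. Fatou's lemma gives $P(c)=0$ and $R(c)\le E_0-\eps$. Since $R(e)=E_0$, we have $c\neq e$. The finiteness of $R(c)$ forces $c_i>0$ if $u_{0,i}$ is not zero a.e. \hfill$\square$

\subsection{Complex balanced networks}
In this subsection the network is complex balanced. We first study the functionals near $e$. Let $L=f'(e)$, and put
\[
\langle v,w\rangle=\sum_i\int_\Omega\frac{v_iw_i}{e_i},\quad\|v\|^2=\langle v,v\rangle,\quad\fa(v,w)=\sum_i\int_\Omega\frac{A_i\nabla v_i\cdot\nabla w_i}{e_i}-\langle Lv,w\rangle.
\]
The form $\fa$ is coercive on $V=\{v\in(H^1)^N:\bar v\in S\}$. To see this, expand (\ref{Plow}) at $e$, which gives
\[
-La\cdot(a/e)\ge\frac14\sum_{y\to y'}\kappa_{yy'}e^y\big((y-y')\cdot(a/e)\big)^2,\quad a\in\iR^N.
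\]
If $v\in V$ and $\fa(v,v)=0$, then $v$ is a constant in $S$ with $v/e\perp S$, so $v=0$. Coercivity now follows from Rellich's theorem.

For $v\ge0$ set $z(v)=2\sqrt e\,(\sqrt v-\sqrt e)$. Then
\begin{equation}\label{zest}
v-e=z(v)+\frac{z(v)^2}{4e},\quad\|z(v)\|^2\le4E(v),\quad|z(v)|_{H^1}^2\le C\big(E(v)+D(v)\big).
\end{equation}

\begin{lemma}\label{lemloc}
(i) Let $0<\sigma_n\to0$ and $z(v_n)/\sigma_n\rightharpoonup W$ in $(H^1)^N$. Then
\[
\frac{v_n-e}{\sigma_n}\to W\mbox{ in }L_1,\qquad\frac{E(v_n)}{\sigma_n^2}\to\frac12\|W\|^2,\qquad\liminf\frac{D(v_n)}{\sigma_n^2}\ge\fa(W,W).
\]
(ii) There are $\eps_0,\mu_0>0$ such that
\[
D(v)\ge\mu_0\big(E(v)+|z(v)|_{H^1}^2\big)\quad\mbox{whenever }\bar v\in e+S\mbox{ and }E(v)\le\eps_0.
\]
\end{lemma}
{\em Proof.} (i) Choose $q>2$ such that $H^1$ embeds compactly in $L_q$. Then $z(v_n)/\sigma_n\to W$ in $L_q$, and by passing to subsequences we may assume convergence a.e. The first claim follows from (\ref{zest}). The second follows from Taylor's formula and Vitali's theorem, since $H(v|e)\le C(|z(v)|^2+|z(v)|^q)$. For the third, the gradient part of $D$ is weakly lower semicontinuous. Further, $0\le P(v_n)/\sigma_n^2\to-LW\cdot(W/e)$ a.e., so Fatou's lemma applies.

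(ii) We argue indirectly, as is customary for such inequalities (cf.\ \cite{GGH}). Suppose that $\bar v_n\in e+S$, $E(v_n)\to0$ and $D(v_n)<\frac1n(E(v_n)+\sigma_n^2)$, where $\sigma_n=|z(v_n)|_{H^1}$. By (\ref{zest}), $0<\sigma_n^2\le CE(v_n)$ for large $n$. Along a subsequence (i) applies, with $W\in V$. Then $E(v_n)/\sigma_n^2$ is bounded, so $\fa(W,W)=0$ and $W=0$. But now $E(v_n)/\sigma_n^2\to0$, a contradiction. \hfill$\square$

\medbreak
We come to the main result.

\begin{theorem}\label{thmgac}
Assume ($\mathcal{PC}$) and ($\mathcal L$). Let $f$ be given by a complex balanced mass action network, and let $u_0\ge0$ have finite entropy and satisfy ($\mathcal P$). Then there are $C,\mu>0$ such that every renormalized solution of (\ref{sys}) satisfies
\[
E(t)+|u(t)-e|_1^2\le C\,s_\mu(t)\le\frac{C}{\mu t}\int_0^tk(s)\,ds\quad\mbox{for a.a.\ }t>0.
\]
In particular $u(t)\to e$ in $L_1(\Omega)$.
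\end{theorem}
{\em Proof.} {\bf 1. Convergence.} We claim that no sequence as in Lemma \ref{lemlim} exists. Let $c$ be the limit of such a sequence. By (\ref{Plow}), $P(c)=0$ implies $(c/e)^y=(c/e)^{y'}$ for every reaction. So ($\mathcal P$) applies to $\mathcal I=\operatorname{supp}c$ and gives $c>0$. Taking logarithms we find $\log(c/e)\perp S$. Thus $c\in\mathcal E\cap(e+S)=\{e\}$, contrary to $c\ne e$.

By Corollary \ref{corent}, it follows that for each $\eps>0$ there is $\gamma>0$, independent of the solution, such that $D(t)\le\gamma$ implies $R(t)\ge E_0-\eps$ for a.a.\ $t>0$. By Lemma \ref{lemcrit} there is a time $T_1$, independent of the solution, with
\begin{equation}\label{T1}
E(t)\le\eps_0\quad\mbox{for a.a.\ }t\ge T_1.
\end{equation}

{\bf 2. The rate.} Let $\mu=\mu_0$. By (\ref{ent}), (\ref{T1}), Lemma \ref{lemloc} (ii) and $k(T_1)>0$,
\[
\partial_t(k\ast E)+\mu E\le E_0k+\mu E_0\ind_{(0,T_1)}\le Ck.
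\]
Hence $E\le Cr_\mu\ast k=Cs_\mu$ by (\ref{comp}). From (\ref{zest}) and $E\le E_0$ we get $|u-e|_1^2\le CE$. It remains to use (\ref{sbound}). \hfill$\square$

\begin{remark}\label{remP}{\em
(a) Suppose that ($\mathcal P$) fails for a proper subset $\mathcal I$. By (\ref{cb}) every reaction lies on a cycle of reactions, so the reactions supported in $\mathcal I$ again form a complex balanced network. Apply Theorem \ref{thmex} to it and set $u_i=0$ for $i\notin\mathcal I$. This gives a renormalized solution of (\ref{sys}) that has no positive limit.

(b) If $u_0$ is constant, the solution constructed in Section 3 is independent of $x$, and it is bounded by (\ref{entint}). By (\ref{ren}) it is then the unique locally bounded solution of $c=u_0+l\ast f(c)$. So our results also apply to fractional mass action kinetics without diffusion.}
\end{remark}

\subsection{Systems without complex balance}
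The term $\Pi$ can take over the role of the entropy production of the reactions.

\begin{theorem}\label{thmgen}
Assume ($\mathcal{PC}$), ($\mathcal L$), ($\mathcal F$), and $\dot k<0$ a.e.\ in $(0,1)$. Suppose that $f$ has no zero $c\ne e$ in $(e+S)\cap\iR^N_+$ such that $c_i>0$ whenever $\bar u_{0,i}>0$. Then every renormalized solution converges to $e$ in entropy and in $L_1(\Omega)$.
\end{theorem}
{\em Proof.} We verify (\ref{crit}). If it fails for some $\eps$, there are $t_n\to\infty$, outside any prescribed null set, with $G(t_n)\to0$ and $R(t_n)<E_0-\eps$. We may assume that $u(t_n)\to c$ as in Lemma \ref{lemlim}. It suffices to prove $f(c)=0$.

We have $\nu(ds)\ge|\dot k(s)|\,ds$ and $\Pi(t_n)\to0$. So along a subsequence $u(t_n-s,x)\to c$ for a.a.\ $(s,x)\in(0,1)\times\Omega$. Choose $\xi\in\mathcal X$ with $\xi(a)=a_i$ near $c$, and $\zeta\in C_c^\infty(0,1)$ with $\int\zeta=1$. Test (\ref{ren}), for $\eta=1$, with $\zeta_n(t)=\zeta(t_n-t)$. The right-hand side tends to $f_i(c)$. The term containing $Q_\xi$ tends to zero by (\ref{Qsplit}), since $G(t_n)\to0$, $k(t_n-1)\to0$ and $|B_\xi(u_0,u)|\le C(1+|u_0|)$.

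Put $\theta(t)=\int_\Omega\xi(u(t))$ for $t\in\iR$. By Fubini's theorem the remaining term equals $\int_0^\infty j_n(s)\,\nu(ds)$, where
\[
j_n(s)=\int_\iR\big(\zeta_n(t)-\zeta_n(t+s)\big)\theta(t)\,dt=\int_\iR\zeta_n(t)\big(\theta(t)-\theta(t-s)\big)\,dt.
\]
The first formula gives $|j_n(s)|\le C\min\{s,1\}$, a $\nu$-integrable bound. Moreover $|\theta(t)-\theta(t-s)|^2\le C\int_\Omega H(u(t-s)|u(t))$. For compact $K\subset(0,\infty)$ and large $n$, the second formula therefore gives
\[
\int_K|j_n|\,d\nu\le C_K\Big(\int_{t_n-1}^{t_n}\Pi\,dt\Big)^{1/2}\to0.
\]
Hence $\int j_n\,d\nu\to0$, and $f_i(c)=0$. \hfill$\square$

\begin{example}\label{exper}
Periodic kinetics. {\em Let $f(c)=c_1^2c_2^2\,(-\log c_2,\log c_1)$, $S=\iR^2$ and $e=(1,1)$. Then ($\mathcal F$) holds with $P=0$, and $e$ is the only positive zero of $f$. The solutions of $\dot c=f(c)$ near $e$ are periodic, since they conserve $H(\cdot|e)$. In contrast, for each $\alpha\in(0,1)$ all renormalized solutions of the time-fractional system with $\bar u_0>0$ converge to $e$.}
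\end{example}

\section{The exact rate and the asymptotic profile}
We return to complex balanced networks and impose one more condition on the kernel.
\begin{itemize}
\item[($\mathcal M$)] The kernel $k$ is completely monotone, and $(1\ast k)(t)\le Ct\,k(t)$ for $t\ge1$.
\end{itemize}
Then $l$ and $r_\mu$ are completely monotone \cite[Chapter 5, Theorems 5.4 and 3.1]{GLS}. In particular $r_\mu$ is nonincreasing, and (\ref{sbound}) yields
\begin{equation}\label{rdecay}
r_\mu(T/2)\le\frac{4s_\mu(T/4)}{\mu T}\le C_\mu\frac{(1\ast k)(T)}{T^2}.
\end{equation}
Further, $k(T/2)\le2(1\ast k)(T)/T\le Ck(T)$ for $T\ge1$. Together with the convexity of $k$, this gives $k(T-s)/k(T)\to1$ as $T\to\infty$, for each $s>0$.

For $u_0\in L_2(\Omega)^N$, the Lax-Milgram lemma provides a unique $w\in V$ with
\begin{equation}\label{wdef}
\fa(w,\psi)=\langle u_0-e,\psi\rangle\quad\mbox{for all }\psi\in V.
\end{equation}
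Both sides vanish for the constant functions $\psi$ with $\psi/e\perp S$, and these span a complement of $V$. So $w$ is the weak solution of the no-flux problem
\[
-\dv(A_i\nabla w_i)-(Lw)_i=u_{0,i}-e_i,\quad i=1,\ldots,N,\qquad\bar w\in S.
\]
In particular $w\ne0$ unless $u_0=e$.

\begin{theorem}\label{thmprof}
In the situation of Theorem \ref{thmgac}, assume in addition ($\mathcal M$) and $u_0\in L_2(\Omega)^N$. Then every renormalized solution satisfies
\[
\Big|\frac{u(t)-e}{k(t)}-w\Big|_1\to0\quad\mbox{and}\quad\frac{E(t)}{k(t)^2}\to\frac12\|w\|^2\quad\mbox{as }t\to\infty.
\]
\end{theorem}
Since $f(u)$ is not known to be integrable, we cannot linearize the equation. We perturb the entropy instead.

\smallbreak
\noindent{\em Proof.} Fix $0<\mu\le\mu_0/2$ such that $\mu\|Z\|^2\le\fa(Z,Z)$ on $V$. Fix a bounded $\psi\in V$. Constants denoted by $C$ may depend on $\psi$.

{\bf 1. A perturbed entropy.} Choose $\varphi\in C_c^\infty(\iR^N;\iR^N)$ with $\varphi(c)=c-e$ near $e$, and define
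\begin{align*}
Y(v)&=\langle\varphi(v),\psi\rangle,\qquad q(v)=\langle\varphi(v)+\varphi'(v)(u_0-v),\psi\rangle,\\
b(v)&=\sum_{i,j}\int_\Omega\frac{\partial_j\varphi_i(v)\,A_j\nabla v_j\cdot\nabla\psi_i}{e_i}-\langle\varphi'(v)f(v),\psi\rangle.
\end{align*}
Since $\varphi$ has compact support and $\varphi(e)=f(e)=0$,
\begin{equation}\label{Yqb}
|Y(v)|\le C\|z(v)\|,\quad|q(v)|\le C,\quad|b(v)|\le C|z(v)|_{H^1}.
\end{equation}
Take $\xi=\varphi_i$ and $\eta=\psi_i/e_i$ in (\ref{ren}), and sum over $i$. Write $Y(t)=Y(u(t))$ for $t>0$. By (\ref{Qsplit}),
\[
\partial_t(k\ast Y)=k\,q(u)-b(u)+\rho,\qquad|\rho|\le C_1(D+\Pi).
\]
Let $0\le\sigma\le\sigma_0:=1/(4C_1)$. Combining this identity with (\ref{ent}) and (\ref{comp}), we obtain
\begin{equation}\label{pert}
E(T)-\sigma Y(T)\le\int_0^Tr_\mu(s)\,\Psi\big(u(T-s),k(T-s),\sigma\big)\,ds\quad\mbox{for a.a.\ }T,
\end{equation}
where
\[
\Psi(v,\tau,\sigma)=\tau\big(E_0-R(v)\big)-(1-C_1\sigma)D(v)+\mu E(v)-\sigma\tau q(v)+\sigma b(v)-\mu\sigma Y(v).
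\]
Both sides of (\ref{pert}) are affine in $\sigma$, so the exceptional null set can be chosen independently of $\sigma$. We may thus take $\sigma=k(T)$ for large $T$.

{\bf 2. Upper bounds for $\Psi$.} Call $v$ {\em admissible} if $\bar v\in e+S$, $E(v)\le\eps_0$ and $D(v)<\infty$. By (\ref{T1}), $u(t)$ is admissible for a.a.\ $t\ge T_1$. From $\log x\le2(\sqrt x-1)$ and $v-e\ge z(v)$ we get
\begin{equation}\label{Rlin}
E_0-R(v)=\sum_i\int_\Omega\Big(u_{0,i}\log\frac{v_i}{e_i}-v_i+e_i\Big)\le\langle u_0-e,z(v)\rangle.
\end{equation}
For admissible $v$, Lemma \ref{lemloc} (ii), (\ref{Yqb}) and (\ref{Rlin}) give
\begin{equation}\label{Psi1}
\Psi(v,\tau,\sigma)\le C(\tau+\sigma)|z(v)|_{H^1}-\frac{\mu_0}4|z(v)|^2_{H^1}+C\sigma\tau\le C(\tau^2+\sigma^2).
\end{equation}
For $t<T_1$ we use instead $R\ge0$, $E\le E_0$ and (\ref{zest}), and find
\begin{equation}\label{Psi2}
\Psi(u(t),k(t),\sigma)\le C(1+k(t)).
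\end{equation}

{\bf 3. The sharp bound.} Let $v_n$ be admissible, $0<\sigma_n\to0$ and $\tau_n/\sigma_n\to1$. We claim that
\begin{equation}\label{Psi3}
\limsup\frac{\Psi(v_n,\tau_n,\sigma_n)}{\sigma_n^2}\le\Lambda:=C_2|w-\psi|_{H^1}^2-\frac\mu2\|\psi\|^2,
\end{equation}
with $C_2$ independent of $\psi$. Pass to a subsequence realizing the upper limit. If $z(v_n)/\sigma_n$ is unbounded in $H^1$, this limit is $-\infty$ by (\ref{Psi1}). Otherwise we may assume that $z(v_n)/\sigma_n\to W$ weakly in $H^1$, strongly in $L_2$ and a.e. Then $W\in V$ by Lemma \ref{lemloc} (i).

Dominated convergence gives $q(v_n)\to\langle u_0-e,\psi\rangle$ and $Y(v_n)/\sigma_n\to\langle W,\psi\rangle$. It also gives $\varphi'(v_n)f(v_n)/\sigma_n\to LW$ in $L_2$. Next, $\nabla v_{n,j}=\sqrt{v_{n,j}/e_j}\,\nabla z_j(v_n)$, and the coefficients $\partial_j\varphi_i(v_n)\sqrt{v_{n,j}/e_j}$ converge boundedly a.e.\ to the entries of the identity matrix. Hence $b(v_n)/\sigma_n\to\fa(W,\psi)$.

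Put $Z=W-\psi\in V$. By (\ref{Rlin}), Lemma \ref{lemloc} (i) and (\ref{wdef}), the upper limit in (\ref{Psi3}) is at most
\[
\langle u_0-e,Z\rangle-\fa(W,Z)+\frac\mu2\|W\|^2-\mu\langle W,\psi\rangle=\fa(w-\psi,Z)-\fa(Z,Z)+\frac\mu2\|Z\|^2-\frac\mu2\|\psi\|^2.
\]
The choice of $\mu$, the coercivity of $\fa$ and Young's inequality now give (\ref{Psi3}).

{\bf 4. Passage to the limit.} Take $\sigma=k(T)$ in (\ref{pert}), divide by $k(T)^2$, and let $T\to\infty$ along a sequence. On $(0,T/2)$ the integrand is at most $Cr_\mu(s)$, by (\ref{Psi1}) and $k(T/2)\le Ck(T)$. For a.a.\ fixed $s$, (\ref{Psi3}) applies. By Fatou's lemma, the upper limit of this part of the integral is at most $\Lambda\int_0^\infty r_\mu=\Lambda/\mu$.

By (\ref{Psi1}), (\ref{Psi2}) and (\ref{rdecay}), the part over $(T/2,T)$ is at most
\[
C\,\frac{(1\ast k)(T)}{T^2k(T)^2}\Big(1+\int_{T_1}^Tk^2\,dt\Big)\le\frac C{(1\ast k)(T)}\Big(1+\int_{T_1}^Tk^2\,dt\Big).
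\]
This tends to zero by ($\mathcal L$). We have shown that
\begin{equation}\label{final}
\limsup_{T\to\infty}\Big(\frac{E(T)}{k(T)^2}-\frac{Y(T)}{k(T)}+\frac12\|\psi\|^2\Big)\le\frac{C_2}\mu|w-\psi|_{H^1}^2.
\end{equation}
Since $|Y|\le C\sqrt E$, it follows in particular that $E=O(k^2)$.

{\bf 5. Conclusion.} Put $U_i(c)=\operatorname{sign}(c_i-e_i)\sqrt{2e_i\,\phi(c_i,e_i)}$, so that $E=\frac12\|U(u)\|^2$. We have
\[
|U(c)-(c-e)|+|U(c)-\varphi(c)|\le CH(c|e),\quad c\in\iR^N_+.
\]
Near $e$ this is Taylor's formula, and away from $e$ it holds because $1+|c|\le CH(c|e)$. Hence the bracket in (\ref{final}) equals $\frac12\|U(u(T))/k(T)-\psi\|^2+O(k(T))$.

Bounded functions are dense in $V$, as one sees by truncating and then correcting the mean. Letting $\psi\to w$ we obtain $U(u(T))/k(T)\to w$ in $L_2$. This is the assertion on $E$. It also yields the first assertion, because $|U(u)-(u-e)|_1\le CE=O(k^2)$. \hfill$\square$

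\begin{example}
Time-fractional and ultraslow systems. {\em Both kernels displayed in Section 1 satisfy ($\mathcal M$). For the Caputo derivative we obtain $\Gamma(1-\alpha)\,t^\alpha(u(t)-e)\to w$ in $L_1(\Omega)$. For the distributed order kernel we have $k(t)\log t\to1$, so $(\log t)(u(t)-e)\to w$. The profile $w$ is the same in both cases.}
\end{example}

\begin{example}
An autocatalytic reaction. {\em Consider $X_1+X_2\rightleftharpoons2X_2$ with unit rate constants and total mass $M=\bar u_{0,1}+\bar u_{0,2}$. Then $e=(M/2,M/2)$, the point $(M,0)$ is a boundary equilibrium, and ($\mathcal P$) means $\bar u_{0,2}>0$. Integrating the equation for $w_2$ gives $M\bar w_2=\bar u_{0,2}-M/2$. For the Caputo derivative and $u_0\in L_2$, whatever the diffusion matrices, we therefore have
\[
\bar u_2(t)=\frac M2+\Big(\frac{\bar u_{0,2}}M-\frac12+o(1)\Big)\frac{t^{-\alpha}}{\Gamma(1-\alpha)}\quad\mbox{as }t\to\infty.
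\]}
\end{example}

\begin{thebibliography}{99}
{\footnotesize
\bibitem{And} Anderson, D.\ F.: A proof of the global attractor conjecture in the single linkage class case. SIAM J.\ Appl.\ Math.\ {\bf 71} (2011), 1487--1508.
\bibitem{AQS} Ashurov, R.; Qutlimurotova, N.; Sulaymonov, I.: Fractional differential equations in chemical modeling: from memory and anomalous transport to mathematically justified models. Preprint, arXiv:2610.41817.
\bibitem{CN} Cl\'ement, Ph.; Nohel, J.\ A.: Asymptotic behavior of solutions of nonlinear Volterra equations with completely positive kernels. SIAM J.\ Math.\ Anal.\ {\bf 12} (1981), 514--535.
\bibitem{Cra} Craciun, G.: Toric differential inclusions and a proof of the global attractor conjecture. Preprint, arXiv:1501.02860.
\bibitem{CNP} Craciun, G.; Nazarov, F.; Pantea, C.: Persistence and permanence of mass-action and power-law dynamical systems. SIAM J.\ Appl.\ Math.\ {\bf 73} (2013), 305--329.
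\bibitem{DFT} Desvillettes, L.; Fellner, K.; Tang, B.\ Q.: Trend to equilibrium for reaction-diffusion systems arising from complex balanced chemical reaction networks. SIAM J.\ Math.\ Anal.\ {\bf 49} (2017), 2666--2709.
\bibitem{DAK} Douaifia, R.; Abdelmalek, S.; Kirane, M.: Global solutions of coupled nonlocal parabolic systems arising from reversible chemical reactions. Preprint, arXiv:2603.02677.
\bibitem{Fel} Feller, W.: {\em An introduction to probability theory and its applications}, Vol.\ II, 2nd ed. Wiley, New York, 1971.
\bibitem{FT} Fellner, K.; Tang, B.\ Q.: Convergence to equilibrium of renormalised solutions to nonlinear chemical reaction-diffusion systems. Z.\ Angew.\ Math.\ Phys.\ {\bf 69} (2018), Art.\ 54.
\bibitem{FY} Feng, D.; Yamamoto, M.: Global and local existence of solutions for nonlinear systems of time-fractional diffusion equations. Preprint, arXiv:2405.16462.
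\bibitem{F1} Fischer, J.: Global existence of renormalized solutions to entropy-dissipating reaction-diffusion systems. Arch.\ Ration.\ Mech.\ Anal.\ {\bf 218} (2015), 553--587.
\bibitem{F2} Fischer, J.: Weak-strong uniqueness of solutions to entropy-dissipating reaction-diffusion equations. Nonlinear Anal.\ {\bf 159} (2017), 181--207.
\bibitem{GW} Gal, C.\ G.; Warma, M.: {\em Fractional-in-time semilinear parabolic equations and applications}. Math\'ematiques et Applications {\bf 84}, Springer, 2020.
\bibitem{GGH} Glitzky, A.; Gr\"oger, K.; H\"unlich, R.: Free energy and dissipation rate for reaction diffusion processes of electrically charged species. Appl.\ Anal.\ {\bf 60} (1996), 201--217.
\bibitem{GLS} Gripenberg, G.; Londen, S.-O.; Staffans, O.: {\em Volterra integral and functional equations}. Cambridge University Press, 1990.
\bibitem{Horn} Horn, F.: The dynamics of open reaction systems. SIAM-AMS Proceedings {\bf 8} (1974), 125--137.
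\bibitem{HJ} Horn, F.; Jackson, R.: General mass action kinetics. Arch.\ Ration.\ Mech.\ Anal.\ {\bf 47} (1972), 81--116.
\bibitem{KSVZ} Kemppainen, J.; Siljander, J.; Vergara, V.; Zacher, R.: Decay estimates for time-fractional and other non-local in time subdiffusion equations in $\iR^d$. Math.\ Ann.\ {\bf 366} (2016), 941--979.
\bibitem{KZ} Kemppainen, J.; Zacher, R.: Long-time behavior of non-local in time Fokker-Planck equations via the entropy method. Math.\ Models Methods Appl.\ Sci.\ {\bf 29} (2019), 209--235.
\bibitem{MHM} Mielke, A.; Haskovec, J.; Markowich, P.\ A.: On uniform decay of the entropy for reaction-diffusion systems. J.\ Dynam.\ Differential Equations {\bf 27} (2015), 897--928.
\bibitem{OA1} OpenAI: Boundedness and persistence of weakly reversible mass-action systems. Preprint, 2026, github.com/openai/math.
\bibitem{OA2} OpenAI: Uniform permanence in weakly reversible mass-action systems. Preprint, 2026, github.com/openai/math.
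\bibitem{SW} Schmitz, K.; Wittbold, P.: Entropy solutions for time-fractional porous medium type equations. Preprint, arXiv:2302.06399.
\bibitem{SWT} Seki, K.; Wojcik, M.; Tachiya, M.: Fractional reaction-diffusion equation. J.\ Chem.\ Phys.\ {\bf 119} (2003), 2165--2170.
\bibitem{VZ} Vergara, V.; Zacher, R.: Optimal decay estimates for time-fractional and other nonlocal subdiffusion equations via energy methods. SIAM J.\ Math.\ Anal.\ {\bf 47} (2015), 210--239.
\bibitem{VWZ} Viana, A.; Wolejko, P.; Zacher, R.: Duality estimates for subdiffusion problems including time-fractional porous medium type equations. Preprint, arXiv:2509.07862.
\bibitem{YAL} Yuste, S.\ B.; Acedo, L.; Lindenberg, K.: Reaction front in an $A+B\to C$ reaction-subdiffusion process. Phys.\ Rev.\ E {\bf 69} (2004), 036126.
\bibitem{Za} Zacher, R.: Boundedness of weak solutions to evolutionary partial integro-differential equations with discontinuous coefficients. J.\ Math.\ Anal.\ Appl.\ {\bf 348} (2008), 137--149.
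}
\end{thebibliography}
\end{document}
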